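# The Two-Thirds Law: Optimal Pre-Selection and Disclosure in All-Pay Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contest designer who observes abilities chooses whom to admit, what to disclose, and how to split a unit prize among the ranks. We optimize over all such choices, including secret shortlists and private signals, and over all equilibria. With linear costs, the expected highest performance never exceeds two thirds of the expected highest ability.

For i.i.d. abilities with a continuous positive density, this bound is attained with finitely many contestants if and only if $\int dy/(1-F(y))$ converges at the top of the support. The same criterion governs full surplus extraction. If the density is bounded above and below, the optimum falls short of the bound by $e^{-\Theta(n)}$, whereas the best previous design falls short by $\Theta(1/n)$.

Our design admits the ablest contestant and one randomly chosen rival, and discloses nothing. We also find the large-contest optimum of the highest performance for every log-concave cost.

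## 1. Introduction

### 1.1 Model

There are $n\ge2$ contestants with random abilities $X_i>0$. Order statistics are written $X_{(1)}\ge X_{(2)}\ge\cdots$, and we assume
$$M:=\mathbb E X_{(1)}<\infty .$$
A **design** chooses the following, possibly at random, as a function of all abilities:

- a shortlist;
- prizes $V_1\ge\dots\ge V_n\ge0$ with $\sum_kV_k\le1$;
- an arbitrary signal for each contestant.

The design is common knowledge. Contestant $i$'s information $I_i$ consists of her ability, whether she is admitted, the prize vector, her signal, and any private randomization.

Admitted contestants simultaneously choose performances $e_i\ge0$. The $k$-th best receives $V_k$, with ties broken by any rule. A contestant who receives prize $p_i$ has payoff $p_i-g(e_i)/X_i$. Here $g$ is continuous, strictly increasing and unbounded, with $g(0)=0$. Excluded contestants have $e_i=p_i=0$. As in [1], there are no reserves, handicaps or entry fees. Equilibrium means Bayesian Nash equilibrium, with no symmetry or monotonicity requirement.

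Call $b_i=g(e_i)$ the *bid*, and put
$$H=\mathbb E\,b_{(1)},\qquad T=\mathbb E\sum_ib_i .$$
Unless stated otherwise $g(e)=e$, so $H$ and $T$ are the expected highest and total performance.

For weights $1=\alpha_1\ge\alpha_2\ge\dots\ge0$, the *$\alpha$-value* of an equilibrium is $\mathbb E\sum_k\alpha_ke_{(k)}$. Let $\mathrm{OPT}_\alpha$ be its supremum over all designs and equilibria, and set
$$c_\alpha=(2+\alpha_2)/3 .$$
Thus $c_\alpha=2/3$ for highest performance and $c_\alpha=1$ for total performance.

When abilities are i.i.d. with law $F$, we write $X_i=x(q_i)$, where $x$ is the quantile function and the *percentiles* $q_i$ are i.i.d. uniform. At an atom of $F$, the percentile is a lottery number shown only to its owner.

### 1.2 Previous results

Without pre-selection, winner-take-all is the optimal prize vector and gives $T=\mathbb EX_{(2)}$ [2]. The highest performance tends to $\bar x/2$, where $\bar x$ is the top of the support [3, 4]. Moldovanu and Sela [5] showed that, among elimination architectures with many entrants, a two-person final is best for the highest performance.

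Sun, Sun, Yan and Jin [6] admit a fixed number of the ablest contestants and disclose nothing. They characterize when a symmetric increasing equilibrium exists, and show that two finalists are then best for the highest performance. (Gains that grow with $n$ are reported for this model in [7]. For bounded abilities they cannot occur in equilibrium, since $T\le M$.)

Liu, Li, Li, Qi and Yu [1] obtain an equilibrium in all cases by announcing the cut-off ability. Their *transparent design* admits the best two, announces $X_{(3)}$, and awards one prize. It has $H\to2\bar x/3$ and $T=\mathbb EX_{(2)}$. They prove it asymptotically optimal among designs that admit a fixed number of the ablest and announce the cut-off.

Results on richer disclosure mostly concern two players with two types [8, 9, 10]. In that setting, Kuang, Zhao and Zheng [10] identify the "ridge" beliefs under which the whole surplus is extracted. Bergemann, Brooks and Morris [11] obtained sharp bounds over all information structures for first-price auctions. I know of no earlier sharp bound of that kind on the highest bid in an all-pay contest.

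### 1.3 New results

**Theorem 1 (two-thirds law).** *For every joint law of abilities, every design and every equilibrium,*
$$T\le M\qquad\text{and}\qquad 3H\le M+T .$$
*Hence $H\le\frac23M$, and the $\alpha$-value is at most $c_\alpha M-\frac13(M-T)$.*

A **duel** is a design that admits the ablest contestant and one rival, chosen by an anonymous random rule. It awards a single prize of $1$ and discloses nothing, not even which finalist is the abler.

**Theorem 2 (when the bound is attained).** *Let abilities be i.i.d. Suppose $F$ has a continuous positive density on $[x_0,\bar x)$, where $0\le x_0<\bar x\le\infty$, and no other mass except possibly an atom at a finite $\bar x$. The following are equivalent.*

1. $\displaystyle\int_0^{\bar x}\frac{dy}{1-F(y)}<\infty$.
2. *For some $n$ and some $\alpha$, some equilibrium of some design has $\alpha$-value $c_\alpha M$.*
3. *For every sufficiently large $n$, an equilibrium of a duel has $\alpha$-value $c_\alpha M$ for all $\alpha$ at once. In particular, $H=\frac23M$ and $T=M$.*

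Densities bounded above and below, essentially the setting of [1], are a borderline case: the integral diverges logarithmically.

**Theorem 3 (the optimal value).** *Let abilities be i.i.d. on $[x_0,\bar x]$ with density $f$ satisfying $0<f_-\le f\le f_+<\infty$. There are $c,C>0$, depending only on $F$, such that for all large $n$ and all $\alpha$,*
$$e^{-Cn}\ \le\ c_\alpha M-\mathrm{OPT}_\alpha\ \le\ e^{-cn}.$$
*A single duel, which has a unique equilibrium, comes within $e^{-cn}$ of $c_\alpha M$ for all $\alpha$.*

By comparison, the transparent design falls short of $c_\alpha M$ by $\Theta(1/n)$. With 20 contestants uniform on $[0,1]$, it has $M-T=1/21$, while our duel has $M-T<3\cdot10^{-6}$. So the finding of [1] that shortlisting leaves total performance unchanged is specific to their class of designs.

**Theorem 4 (nonlinear costs).** *Let abilities have any joint law with $X_i\le\bar x$. In every equilibrium of every design:*

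*(a) if $\log g$ is concave, then $\mathbb E\,e_{(1)}\le\int_0^12s\,g^{-1}(\bar xs)\,ds$;*

*(b) if $g$ is concave, then $\mathbb E\sum_ie_i\le2\int_0^1g^{-1}(\bar xs)\,ds$.*

*For atomless i.i.d. abilities whose support has supremum $\bar x$, the transparent design approaches these bounds as $n\to\infty$.*

Part (a) covers all concave costs and all powers $g(e)=e^k$. For the latter, the limit is $\frac{2k}{2k+1}\bar x^{1/k}$. Nonlinear costs and noisy observation of abilities were left open in [1]. Section 7 treats a designer who must admit the best two, and a designer who cannot observe abilities.

## 2. The upper bound

Since the prize vector $V$ is public, we condition on it throughout this section. Let
$$N_t=\#\{i:b_i>t\},\qquad D(N)=\sum_{k\le N}(V_k-V_N),\qquad D(0)=0 .$$

**Lemma 5.** *For any $g$, any equilibrium and any $t\ge0$,*
$$\mathbb E[p_i\mid I_i]\ge b_i/X_i,\quad\text{and so}\quad b_i\le V_1X_i, \tag{1}$$
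$$\mathbb E\sum_i\frac{(b_i-t)_+}{X_i}\le\mathbb E\,D(N_t), \tag{2}$$
$$\mathbb E\sum_i\mathbf 1\{b_i>t\}\frac{2b_i-t}{X_i}\le\mathbb E\,N_t . \tag{3}$$

*Proof.* Bidding zero gives a nonnegative payoff, which proves (1).

Suppose $i$ bids $t+\varepsilon$ whenever she would have bid more than $t$. Only $N_t-1$ other bids exceed $t$, so she receives at least $V_{N_t}$. This deviation is unprofitable, so
$$\mathbb E\big[\mathbf 1\{b_i>t\}(p_i-V_{N_t})\big]\ge\mathbb E\big[\mathbf 1\{b_i>t\}(b_i-t-\varepsilon)/X_i\big].$$
Sum over $i$ and let $\varepsilon\downarrow0$, taking the limit conditionally on $I_i$. The contestants bidding above $t$ receive $V_1,\dots,V_{N_t}$, so (2) follows.

By (1), $\mathbb E\sum_i\mathbf 1\{b_i>t\}b_i/X_i\le\mathbb E\sum_{k\le N_t}V_k$. Add this to (2). The quantity $D(N)+\sum_{k\le N}V_k$ equals $V_1$ for $N=1$ and is at most $2$ for $N\ge2$. It is therefore at most $N$, which proves (3). ∎

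**Proof of Theorem 1.** Let $W=\mathbb E\sum_iX_ip_i$. By (1), $T\le W\le M$. We may assume $V_1>0$, since otherwise all bids vanish.

We have $D(N)\le V_1(N-1)_+$ and $\int_0^\infty(N_t-1)_+\,dt=\sum_ib_i-b_{(1)}$. Integrating (2) over $t$ gives
$$\mathbb E\sum_i\frac{b_i^2}{V_1X_i}\le2(T-H).$$
The weight $1-b_i/(V_1X_i)$ is nonnegative and known to $i$. By (1),
$$\begin{aligned}
0&\le\mathbb E\sum_i\Big(1-\frac{b_i}{V_1X_i}\Big)(X_ip_i-b_i)\\
&=W-T-\mathbb E\sum_i\frac{p_ib_i}{V_1}+\mathbb E\sum_i\frac{b_i^2}{V_1X_i}\\
&\le W-T-H+2(T-H).
\end{aligned}$$
Thus $3H\le W+T\le M+T$. Averaging over $V$ preserves these inequalities. Finally, the $\alpha$-value is at most
$$(1-\alpha_2)H+\alpha_2T\le c_\alpha M-\tfrac13(M-T).\qquad∎$$

## 3. Equilibrium with two finalists

The monotonicity hypothesis in the next lemma is of Krishna–Morgan type [12], and $\kappa$ generalizes the "inflated ability" of [6]. The case $\kappa=1$ is a continuous analogue of the ridges of [10].

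**Lemma 6.** *Let $A,R$ be positive and continuous on $(s,1)$, with $A$ integrable and $R$ nondecreasing. Two finalists compete for one prize of $1$. Each knows only her own percentile, and the two percentiles have joint density proportional to*
$$A(q)A(t)R(\min\{q,t\})\quad\text{on }(s,1)^2 .$$
*Define*
$$\Gamma(q)=\int_s^qAR,\qquad Q(q)=\int_q^1A,\qquad v=\Gamma+RQ,\qquad\kappa=x/v .$$
*If $\kappa$ is nondecreasing, then $\beta(q)=\int_s^q\kappa\,d\Gamma$ is an equilibrium bid function. In this equilibrium,*
$$T=\mathbb E\big[v(q_{\max})\,\kappa(q_{\min})\big],\qquad H\ge\tfrac23T, \tag{4}$$
*so every $\alpha$-value is at least $c_\alpha T$. If $x$ is strictly increasing, there is no other equilibrium, even an asymmetric or mixed one.*

*Proof.* **Equilibrium.** The marginal density is proportional to $Av$. Given $q$, the rival's percentile has density $A(t)R(\min\{q,t\})/v(q)$. The payoff from bidding $\beta(r)$, multiplied by $x(q)$, is therefore
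$$\int_s^rA(t)\big[\kappa(q)R(\min\{q,t\})-\kappa(t)R(t)\big]\,dt. \tag{5}$$
The integrand is nonnegative for $t<q$ and nonpositive for $t>q$. Hence $r=q$ is optimal. Bids above the range of $\beta$ cannot do better.

**Value.** Let $Z$ be the normalizing constant of the joint density. Then $T=\frac2Z\int Av\beta$. The density of $q_{\max}$ is $\frac2ZA\Gamma$, and $\mathbb E[\kappa(q_{\min})\mid q_{\max}=q]=\beta(q)/\Gamma(q)$. This gives the formula for $T$.

Given $q_{\max}=q$, the variable $\Gamma(q_{\min})$ is uniform on $[0,\Gamma(q)]$. Also $\beta$ is a convex function of $\Gamma$ that vanishes at $0$. So the losing bid has conditional mean at most $\beta(q)/2$. Hence $T\le\frac32H$.

**Uniqueness.** We use the zero-sum structure of two-player all-pay auctions; compare Pavlov [13]. Let $(\sigma_1,\sigma_2)$ be any equilibrium, and let $u_1,u_2$ denote ex ante payoffs. Then
$$\begin{aligned}
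u_1(\sigma_1,\sigma_2)&\ge u_1(\beta,\sigma_2),&u_2(\sigma_1,\sigma_2)&\ge u_2(\sigma_1,\beta),\\
u_1(\beta,\beta)&\ge u_1(\sigma_1,\beta),&u_2(\beta,\beta)&\ge u_2(\beta,\sigma_2).
\end{aligned}$$
Winning probabilities sum to one, and each player's cost depends only on her own strategy. So the four left sides and the four right sides have the same sum. All four are equalities, and $(\beta,\sigma_2)$ is an equilibrium.

Since $dv=Q\,dR$, if $\kappa R$ were constant on an interval then $\kappa$, $R$, $v$ and $x$ would be too. So $\kappa R$ is strictly increasing. By (5), under $\sigma_2$ type $t$ bids $\beta(\rho)$ for a random $\rho\in[s,t]$. Define
$$\nu(B)=\int_s^1A(t)\Pr(\rho\in B\mid t)\,dt .$$
If player 1 of type $q$ lowers her bid to $\beta(r)$, then in the units of (5) she loses at most $\kappa(q)R(q)\,\nu([r,q])$ and saves $\int_r^q\kappa AR$. Divide by $q-r$ and let $r\uparrow q$. By Lebesgue differentiation, $\nu\ge A(q)\,dq$.

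The two measures have the same finite mass, so they are equal. Their means then agree, which forces $\rho=t$ almost surely. Thus $\sigma_2=\beta$, and likewise $\sigma_1=\beta$. ∎

The transparent design is the case $A=R=1$, with $s$ the announced percentile. There
$$\beta(q)=\frac1{1-s}\int_s^qx(t)\,dt, \tag{6}$$
and $T=\mathbb EX_{(2)}$. So for every i.i.d. prior,
$$c_\alpha\,\mathbb EX_{(2)}\le\mathrm{OPT}_\alpha\le c_\alpha\,\mathbb EX_{(1)} .$$

## 4. Constructing the duel

By (4), a duel with $v=x$ has $T=M$. In such a duel, abler finalists expect abler rivals, by exactly enough to remove their rent. As in Crémer and McLean [14], correlation eliminates rents, but here selection creates the correlation and there are no side bets. We must find these beliefs, and then show that the pool of contestants can supply the required rivals.

**Proposition 7.** *Let abilities be i.i.d. Let $v:[0,1]\to[0,\infty)$ be continuous and nondecreasing, with $x/v$ nondecreasing. Suppose $v(q)\ge v(1)q^L>0$ for $q>0$, and $m:=n/2-L>0$. Suppose also that*
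$$\exp\left(\int_0^1\frac{q^m}{1-q^m}\,d\log v(q)\right)\ \le\ 2(n-1)\inf_{0<q\le1}\frac{\int_0^qt^{n-1}v(t)\,dt}{q^nv(q)} . \tag{7}$$
*Then some duel satisfies the hypotheses of Lemma 6, with $s=0$ and this $v$.*

*Proof.* Write $I$ for the integral on the left of (7). The right side is at most $2$, so $I<\infty$. Hence $\int_0^1dv(q)/(1-q)<\infty$.

**Step 1: the beliefs.** Let $\mathcal C$ be the set of positive continuous functions $R$ on $(0,1]$ with $\log(R/v)$ bounded. It is complete in Thompson's metric $\sup|\log R-\log\tilde R|$. For $R\in\mathcal C$, put
$$\Gamma(q)=\Big(2\int_0^qt^{n-1}R(t)\,dt\Big)^{1/2},\qquad A(q)=\frac{q^{n-1}}{\Gamma(q)},\qquad Q(q)=\int_q^1A,$$
$$(\Theta R)(q)=\frac{v(0)}{Q(0)}+\int_0^q\frac{dv}{Q}.$$
The function $R$ lies between positive multiples of $q^L$ and $1$. So $A$ lies between positive multiples of $q^{n/2-1}$ and $q^{(n-L)/2-1}$. It follows that $Q(0)<\infty$ and that $Q(q)$ is at least a positive multiple of $1-q$.

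Now $\Theta R\ge v/Q(0)$ everywhere, $\Theta R\le v/Q(1/2)$ on $(0,1/2]$, and $\Theta R$ is bounded. Hence $\Theta R\in\mathcal C$.

The map $\Theta$ preserves order, and $\Theta(\lambda R)=\sqrt\lambda\,\Theta R$ for $\lambda>0$. It is therefore a contraction with constant $1/2$. Let $R$ be its fixed point.

Then $R$ is nondecreasing, $\Gamma'=AR$, and $d(\Gamma+RQ)=Q\,dR=dv$. At $0$, the function $\Gamma+RQ$ has limit $v(0)$. Thus
$$v=\Gamma+RQ,\qquad\Gamma(1)=v(1).$$

**Step 2: an elasticity bound.** We have
$$\frac{q\Gamma'(q)}{\Gamma(q)}=\frac{q^nR(q)}{2\int_0^qt^{n-1}R(t)\,dt}. \tag{8}$$
This is at least $n/2$, because $R$ is nondecreasing. Hence $\Gamma(q)\le v(1)q^{n/2}\le q^mv(q)$, and
$$d\log R=\frac{dv}{v-\Gamma}\le\Big(1+\frac{q^m}{1-q^m}\Big)d\log v .$$
So $R(t)/R(q)\ge e^{-I}v(t)/v(q)$ for $t\le q$. Substituting in (8) and using (7) gives
$$q\Gamma'(q)/\Gamma(q)\le n-1 .$$
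Therefore $A=q^{n-1}/\Gamma$ is nondecreasing, and so is $\Gamma'=AR$.

**Step 3: choosing the rival.** Given the highest percentile $q$, the others, in random order, are i.i.d. uniform variables $t_1,\dots,t_{n-1}$ on $[0,q]$. We want to select one of them so that it has density $\Gamma'(t)/\Gamma(q)$. By Step 2, for measurable $B\subseteq[0,q]$,
$$\int_B\frac{\Gamma'(t)}{\Gamma(q)}\,dt\le1-\frac{\Gamma(q-|B|)}{\Gamma(q)}\le1-\Big(1-\frac{|B|}q\Big)^{n-1}. \tag{9}$$
The right side is the probability that some $t_j$ lies in $B$. This is Border's condition [15], and we recall why it suffices.

Let $P$ be the law of $(q,t_1)$. Randomized selection rules form a convex, weakly compact set of $L^2$ functions. The density with respect to $P$ of the pair ($q$, selected percentile) depends linearly and continuously on the rule. So the achievable densities form a closed convex subset of $L^2(P)$.

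The target density $q\Gamma'(t)/\Gamma(q)$ is at most $n-1$, so it lies in $L^2(P)$. If it were not achievable, separation would give a function $\varphi$ whose mean under the target law exceeds $\mathbb E\max_j\varphi(q,t_j)$. But (9), applied to the superlevel sets of $\varphi(q,\cdot)$, shows that $\max_j\varphi(q,t_j)$ stochastically dominates $\varphi$ under the target law. This is a contradiction.

Under the resulting rule, $(q_{\max},q_{\min})=(q,t)$ has density
$$nq^{n-1}\,\Gamma'(t)/\Gamma(q)=nA(q)A(t)R(t).$$
The rule is anonymous, so the finalists' percentiles have the symmetric law required by Lemma 6. ∎

**Proof of Theorem 2, (1)⇒(3).** Take $v=x$, which is continuous. Condition (1) gives $\bar x<\infty$ and $\int_0^1dx(q)/(1-q)<\infty$. In particular $\bar x-x(q)=O(1-q)$.

Near $q=0$, the elasticity $qx'(q)/x(q)=F(x)/(xf(x))$ is bounded. These facts imply that:

- $x(q)\ge\bar xq^L$ for some $L$;
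- $\log x$ is uniformly continuous as a function of $\log q$;
- $\int_0^1\frac q{1-q}\,d\log x(q)<\infty$.

As $n\to\infty$, the left side of (7) tends to $1$ by dominated convergence. With $U$ uniform on $[0,1]$, the right side equals
$$2\Big(1-\frac1n\Big)\inf_q\frac{\mathbb E\,x(qU^{1/n})}{x(q)},$$
which tends to $2$ by uniform continuity. So (7) holds for all large $n$.

Since $\kappa=1$, Lemma 6 gives $T=M$, and every $\alpha$-value is at least $c_\alpha M$. Theorem 1 gives equality. The implication (3)⇒(2) is immediate. ∎

**Proof of Theorem 3: the construction.** Put $L=f_+/f_-$, so that $d\log x\le L\,dq/q$. For $n\ge2L+2$, set
$$m=\frac n2-L,\qquad\varepsilon=\Big(\frac{n+L}{2n-2}\Big)^{m/L},\qquad q_*=(1-\varepsilon)^{1/m},\qquad v=\min\{x,x(q_*)\}.$$
Then $v(t)\ge v(q)(t/q)^L$ for $t\le q$. So the right side of (7) is at least $(2n-2)/(n+L)$. The integral on the left is at most
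$$L\int_0^{q_*}\frac{q^{m-1}}{1-q^m}\,dq=-\frac Lm\log\varepsilon=\log\frac{2n-2}{n+L}.$$
Hence Proposition 7 applies. Since $\kappa\ge1$, formula (4) gives $T\ge\mathbb E\,v(q_{\max})$, and so
$$M-T\le n\int_{q_*}^1\big(x(q)-x(q_*)\big)\,dq\le\frac{n(1-q_*)^2}{2f_-}=O(2^{-n/L}). \tag{10}$$
By Lemma 6, the equilibrium is unique and every $\alpha$-value is at least $c_\alpha T$. ∎

For the uniform law with $n=20$, we have $L=1$, $m=9$, $\varepsilon=(21/38)^9$ and $1-q_*<5.4\cdot10^{-4}$. Then (10) gives the figure quoted in Section 1.3.

## 5. The obstruction to attaining the bound

Extracting the whole surplus requires very able contestants to bid almost $\bar x$. The next lemma limits how often this can happen.

**Lemma 8.** *Suppose $X_i<1$ almost surely. Put $\delta_i=1-X_i$ and $\eta_i=1-b_i\ge\delta_i$. In every equilibrium of every design,*
$$\mathbb E\sum_i\delta_i\,(\eta_i^{-2}-1)\le2 . \tag{11}$$

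*Proof.* With $t=1-\theta$, inequality (3) reads
$$\mathbb E\sum_i\mathbf 1\{\eta_i<\theta\}\frac{\theta-2\eta_i+\delta_i}{X_i}\le0 .$$
Each summand has absolute value at most $1$. Multiply by $\theta^{-3}$ and integrate over $[\varepsilon,1]$. With $\zeta_i=\max\{\eta_i,\varepsilon\}$,
$$\int_{\zeta_i}^1\frac{\theta-2\eta_i+\delta_i}{\theta^3}\,d\theta=\frac{\zeta_i-\eta_i}{\zeta_i^2}-b_i+\frac{\delta_i}2(\zeta_i^{-2}-1).$$
The first term is nonnegative. Therefore, by (1),
$$\mathbb E\sum_i\frac{\delta_i(\zeta_i^{-2}-1)}{2X_i}\le\mathbb E\sum_i\frac{b_i}{X_i}\le1 .$$
Use $X_i\le1$ and let $\varepsilon\downarrow0$. ∎

We also use the decomposition
$$M-T=\mathbb E\Big[X_{(1)}-\sum_iX_ip_i\Big]+\sum_i\mathbb E[X_ip_i-b_i]. \tag{12}$$
The first bracket is pointwise nonnegative. Each rent $X_ip_i-b_i$ has nonnegative mean given $I_i$.

**Proof of Theorem 2, (2)⇒(1).** If $F$ has an atom at $\bar x$, then (1) holds. So assume $F$ is atomless.

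By Theorem 1, statement (2) forces $T=M$. By (12), the ablest contestant almost surely receives prize $1$, and all conditional rents vanish.

Fix $z\in(x_0,\bar x)$, and let a contestant of ability $y>z$ bid $z$ whenever she is admitted. If all other abilities are below $z$, then she is admitted, $V_1=1$, and all other bids are below $z$. Since her rent is zero,
$$yF(z)^{n-1}\le z\quad\text{for almost every }y\in(z,\bar x).$$
So $\bar x<\infty$. Rescale to $\bar x=1$. The same inequality gives $x(q)\ge q^{n-1}$.

Zero rent also gives $\mathbb E[b_i\mid q_i=q]=x(q)q^{n-1}\ge q^{2n-2}$. Hence $\mathbb E[\eta_i\mid q_i=q]\le2n(1-q)$. By (11), Jensen's inequality and Tonelli's theorem,
$$\infty>\int_0^1\frac{1-x(q)}{(1-q)^2}\,dq=\int_0^1\frac{F(y)}{1-F(y)}\,dy .$$
This is (1). ∎

**Proof of Theorem 3: the gap is at least $e^{-Cn}$.** Rescale to $\bar x=1$. Fix any design and equilibrium, and let $\Lambda=M-T$. By Theorem 1, it suffices to show $\Lambda\ge e^{-O(n)}$.

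Take any $u>0$ with $\Lambda^{1/3}\le u\le1/(8n)$. Let $K_i$ be the event $1-u<q_i\le1-u/2$, so that $\sum_i\Pr(K_i)=nu/2$.

Given $K_i$, with probability at least $1-2nu$ all other percentiles are below $1-2u$. In that case $X_i$ exceeds every other ability by at least $u/f_+$, and
$$X_{(1)}-\sum_jX_jp_j\ge(1-p_i)\,u/f_+ .$$
These cases are disjoint for different $i$. So (12) gives
$$\sum_i\mathbb E[\mathbf 1_{K_i}(1-p_i)]\le n^2u^2+f_+\Lambda/u .$$
Now $\eta_i\le\delta_i+(1-p_i)+(X_ip_i-b_i)$, and $\delta_i\le u/f_-$ on $K_i$. Using (12) again, together with $\Lambda\le u^3$,
$$\sum_i\mathbb E[\mathbf 1_{K_i}\eta_i]\le\frac{nu^2}{2f_-}+n^2u^2+\frac{f_+\Lambda}u+\Lambda\le2n^2u^2$$
once $n$ is large in terms of $F$.

So the average of $\eta_i$ over these events is at most $4nu\le\frac12$. Also $\delta_i\ge u/(2f_+)$ on $K_i$. By Jensen's inequality, these events contribute at least
$$\frac{nu}2\cdot\frac u{2f_+}\cdot\frac34\,(4nu)^{-2}\ge\frac1{100f_+n}$$
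to the left side of (11).

Distinct values $u=2^{-j}$ give disjoint ranges of percentiles. Hence at most $200f_+n$ such values lie in $[\Lambda^{1/3},1/(8n)]$. This means $\Lambda\ge e^{-O(n)}$. ∎

## 6. Nonlinear costs

**Proof of Theorem 4.** Rescale abilities and bids so that $\bar x=1$, and condition on $V$.

**Part (b).** Let $\Psi(t)=\mathbb E\sum_i(b_i-t)_+$, so that $\Psi'(t)=-\mathbb EN_t$ almost everywhere. Since $X_i\le1$, inequality (3) gives $2\Psi\le-(1-t)\Psi'$. Also $\Psi(0)\le1$. Hence
$$\Psi(t)\le(1-t)^2=2\int_0^1(s-t)_+\,ds\qquad(0\le t\le1).$$
The convex function $g^{-1}$ is a nonnegative mixture of the functions $(\,\cdot-t)_+$, which proves (b).

**Part (a).** Let $S$ have density $2s$ on $[0,1]$. The function $u\mapsto g^{-1}(e^u)$ is convex and increasing, and vanishes at $-\infty$. So $g^{-1}$ is a nonnegative mixture of the functions $\log_+(\,\cdot/c)$. It suffices to prove
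$$\mathbb E\log_+(b_{(1)}/c)\le\mathbb E\log_+(S/c)\qquad(0<c<1). \tag{13}$$
Note that $\mathbb E\log S=-\frac12$. Put
$$\Delta=V_1-V_2,\qquad d=\frac{1-\Delta}2\ge V_2,\qquad\gamma=\min\{1,2\Delta\}.$$
If $\Delta=0$, then $b_{(1)}\le\frac12<e^{-1/2}$, and (13) follows from Jensen's inequality. Assume $\Delta>0$.

*Step 1: comparison with a beta law.* Put $a_i=(b_i-d)_+/\Delta\le1$ and $a=\max_ia_i$. Let $w_i$ indicate that $i$ ranks first. Since $p_i\le d+\Delta w_i$, inequality (1) gives $\mathbb E[w_i\mid I_i]\ge a_i$.

We have $D(2)=\Delta$ and $D(N)\le1$ for all $N$. Thus $D(N)\le(\Delta/\gamma)(N-1)_+$. For $0<\tau<1$, apply (2) at $t=d+\Delta\tau$ to get
$$\Pr(a>\tau)\le\mathbb E\sum_i\mathbf 1\{a_i>\tau\}\big(1-\gamma(a_i-\tau)\big).$$
Each summand is nonnegative and known to $i$. Multiplying it by $w_i/a_i$ therefore cannot decrease its mean, so
$$\Pr(a>\tau)\le\mathbb E\Big[\mathbf 1\{a>\tau\}\frac{1-\gamma(a-\tau)}a\Big]. \tag{14}$$
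Let $\Phi(\tau)=\mathbb E[\mathbf 1\{a>\tau\}(1-\tau/a)]$. Almost everywhere, the left side of (14) is $\Phi-\tau\Phi'$ and the right side is $-\Phi'-\gamma\Phi$. Thus $(1+\gamma)\Phi\le-(1-\tau)\Phi'$. Since $\Phi\le1$,
$$\Phi(\tau)\le(1-\tau)^{1+\gamma}=\mathbb E(1-\tau/Z)_+,\qquad Z\sim\mathrm{Beta}(2,\gamma).$$

Let $\psi(s)=\log_+((d+\Delta s)/c)$. Both $\psi(s)$ and $s\psi'(s)$ are nondecreasing. So $s(\psi(s)-\psi(0))$ is convex, and its value and slope at $0$ are zero. Hence $\psi(s)-\psi(0)$ is a nonnegative mixture of the functions $(1-\tau/s)_+$. With $Y=d+\Delta Z$, we obtain
$$\mathbb E\log_+(b_{(1)}/c)\le\mathbb E\psi(a)\le\mathbb E\log_+(Y/c).$$

*Step 2: comparison of $Y$ with $S$.* We first show $\mathbb E\log Y\le\mathbb E\log S$.

If $\Delta\ge\frac12$, we may take $Z=S$. Then
$$\mathbb E\log(Y/S)\le\mathbb E[Y/S]-1=d\,(\mathbb E[1/S]-2)=0 .$$
If $\Delta<\frac12$, then $\mathbb EZ=1/(1+\Delta)$, and
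$$\mathbb EY=2-\frac{1+\Delta}2-\frac1{1+\Delta}\le2-\sqrt2<e^{-1/2},$$
so Jensen's inequality applies.

Next, the density of $Y$ divided by $y$ is nondecreasing on $(0,d+\Delta)$. So $\Pr(Y\le y)/y^2$ is nondecreasing there, and it is at least $1$ on $[d+\Delta,1]$. Thus $\Pr(Y>y)-\Pr(S>y)$ is first nonnegative and then nonpositive.

It follows that the function
$$c\mapsto\mathbb E\log_+\frac Yc-\mathbb E\log_+\frac Sc=\int_c^1\frac{\Pr(Y>y)-\Pr(S>y)}y\,dy$$
is first nonincreasing and then nondecreasing. It is nonpositive at $0^+$ and zero at $1$, so it is nonpositive throughout. This proves (13).

**Attainment.** Equilibrium bids do not depend on $g$. By (6), the two bids in the transparent design are at least $X_{(3)}U_1$ and $X_{(3)}U_2$, where $U_1,U_2$ are independent uniform variables, independent of $X_{(3)}$. Since $X_{(3)}\to\bar x$ in probability, both bounds are approached. ∎

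Some restriction on $g$ is needed in (a). Three contestants of ability $1$ who face prizes $(\frac12,\frac12,0)$ have an equilibrium with bid distribution $1-\sqrt{1-2y}$. Then $\Pr(b_{(1)}\le y)\sim y^3$ as $y\to0$, whereas $\Pr(S\le y)=y^2$. So the bound fails for $g^{-1}(y)=\min\{y,c\}+\varepsilon y$ when $c$, and then $\varepsilon$, are chosen small.

## 7. Two restricted designers

In this section $n\ge3$, abilities are i.i.d., and $x$ is strictly increasing and locally absolutely continuous on $(0,1)$.

### 7.1 A designer who must admit the best two

Such a designer can still beat the transparent design, by sometimes understating the cut-off. Let
$$J(q)=q^{n-1}+(n-1)q^{n-2}(1-q)$$
be the probability that percentile $q$ is admitted. Define $v>0$, up to scale, by
$$(\log v)'=\min\{(\log x)',(\log J)'\}.$$
Then $x/v$ and $\mu:=J/v$ are nondecreasing.

Let $z$ be the third-highest percentile. With probability $(\log v)'(z)/(\log J)'(z)$, announce a number $s\in[0,z]$ drawn from the distribution function $\mu(s)/\mu(z)$. Otherwise announce $s=z$. Award a single prize.

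**Proposition 9.** *This design has a unique equilibrium. In it, $H\ge\frac23T$ and*
$$T=\mathbb E\Big[X_{(2)}\frac{v(q_{(1)})}{v(q_{(2)})}\Big]>\mathbb EX_{(2)} .$$
*Under the hypotheses of Theorem 3, $M-T=O(n^{-3})$.*

*Proof.* The finalists' percentiles $q,t$ and the cut-off $z<\min\{q,t\}$ have joint density proportional to $z^{n-3}$, hence to $J'(z)/(1-z)$. In $J'=v\mu'+\mu v'$, the first term corresponds to a truthful announcement and the second to an understatement. So the law of $(q,t,s)$ is proportional to
$$R_s(\min\{q,t\})\,dq\,dt\,d\mu(s),\qquad R_s(q)=\frac{v(s)}{1-s}+\int_s^q\frac{dv(z)}{1-z}.$$
If $d\mu$ has an atom at $0$, then $v(0^+)=0$ and the formula remains valid.

Apply Lemma 6 with $A=1$ and $R=R_s$. The function $\Gamma+R_sQ$ starts at $v(s)$ and has differential $dv$, so it equals $v$. This gives uniqueness, the bound on $H$ and the formula for $T$. The inequality is strict because $v$ is strictly increasing.

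For the last claim, write $u=1-q$ and $L=f_+/f_-$. For large $n$,
$$\frac{qJ'(q)}{J(q)}=\frac{(n-1)(n-2)u}{1+(n-2)u}\ge L\quad\text{whenever}\quad u\ge u_0:=\frac L{(n-2)(n-1-L)} .$$
So we may scale $v$ to equal $x$ on $(0,1-u_0]$. Then $\kappa\ge1$ and $v\ge\min\{x,x(1-u_0)\}$. As in (10), $M-T\le nu_0^2/(2f_-)=O(n^{-3})$. ∎

### 7.2 A designer who cannot observe abilities

Let contestants make costless, unverified reports, in the spirit of indicative bidding [16]. Run the transparent design on these reports.

**Proposition 10.** *For any $g$, reporting truthfully and then bidding according to (6) is an equilibrium.*

*Proof.* Fix a contestant with percentile $q$, and let $s$ be the second-highest percentile among the others. She is admitted exactly when her report exceeds $s$. In that case $s$ is announced and her rival is uniform on $(s,1)$, whatever she reported.

Her payoff from bidding $\beta(r)$ is a positive multiple of $\int_s^r(x(q)-x(t))\,dt$. Its maximum is positive if $q>s$, and zero otherwise. A truthful report gets her admitted exactly when $q>s$, so it is optimal. ∎

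Thus, for bounded abilities, the large-$n$ optimal values in Theorems 1 and 4 can be reached with no observation of abilities, and hence with arbitrarily noisy observation. The incentive not to over-report is only weak.

## 8. What remains open

The constants $c$ and $C$ in Theorem 3 do not match. For small $n$ or heavy-tailed abilities, Theorem 1 and Proposition 9 bracket the optimum but need not determine it. Total performance under strictly convex costs is not covered.
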